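\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\su}{\mathrm{sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On MaxCut in graphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H os asked how small the MaxCut of a graph with $m$ edges and girth at least $r$ can be. Alon, Bollob\'as, Krivelevich and Sudakov proved that it is always at least $m/2+\Omega_r(m^{r/(r+1)})$ and conjectured that this is tight. This is known for $r=4$ and $r=5$. We do not settle the conjecture, but for every $r\geq 6$ we construct graphs that do polynomially better than random ones. The exponent drops from about $1-\frac{1}{2r}$ to about $1-\frac{2}{3r}$, and from $9/10$ to $7/8$ in the first open case $r=6$. Any improvement of the constant $2/3$ would give graphs of large girth that are denser than those of Lazebnik, Ustimenko and Woldar.
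\end{abstract}

\section{Introduction}

In this note we construct graphs that have no short cycles and are nevertheless very far from bipartite. We write $\mc(G)$ for the MaxCut of a graph $G$, that is, the largest number of edges crossing a bipartition of its vertices. A random bipartition cuts half of the edges on average, so the quantity of interest is the \emph{surplus} $\su(G)=\mc(G)-e(G)/2$. Let $\su_r(m)$ be the minimum surplus of a graph with $m$ edges and girth at least $r$.

Erd\H os \cite{Erd79} conjectured in the 1970s that for every $r\geq 4$ there is a constant $c_r$ with $\su_r(m)=m^{c_r+o(1)}$. After work of Shearer \cite{She92}, Alon \cite{Alon96} settled the triangle-free case by showing that $\su_4(m)=\Theta(m^{4/5})$. Alon, Bollob\'as, Krivelevich and Sudakov \cite{ABKS03} proved that
\begin{equation}\label{eqn:lower}
\su_r(m)=\Omega_r\left(m^{r/(r+1)}\right)
\end{equation}
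for all $r\geq 4$. They showed that this is tight for $r=5$ and conjectured that the exponent is optimal for every $r$.

More is known when only one cycle is forbidden. For an odd cycle, the order of magnitude of the smallest surplus was determined by Glock, Janzer and Sudakov \cite{GJS23}, and it is attained by graphs of Alon and Kahale \cite{AK98}. For the cycles of length $4$, $6$ and $10$ it was determined by Alon, Krivelevich and Sudakov \cite{AKS05}, using polarity graphs. However, the first family contains many $4$-cycles and the second contains short odd cycles. The best general construction that we know of which avoids both kinds is a random graph with its short cycles removed. This works for degrees up to about $n^{1/(r-2)}$, and so it gives at best the exponent $1-\frac{1}{2r-2}$. Our first result improves on this for every $r\geq 7$.

\begin{theorem}\label{thm:general}
Let $r\geq 7$ and let $h=\lceil (3r-5)/4\rceil$. Then
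$$\su_r(m)=O_r\left(m^{1-\frac{1}{2h+2}}\right).$$
In particular, $\su_r(m)=O_r(m^{3r/(3r+2)})$.
\end{theorem}

A variant of the construction in characteristic three deals with the first open case, where \eqref{eqn:lower} has exponent $6/7$ and random graphs give $9/10$.

\begin{theorem}\label{thm:six}
We have $\su_6(m)=O(m^{7/8})$.
\end{theorem}

\noindent These bounds do not match \eqref{eqn:lower}, and we do not settle either conjecture for any new value of $r$. On the other hand, as we explain in Section \ref{sec:remarks}, the coefficient $3/4$ in the definition of $h$ cannot be lowered without improving the bound of Lazebnik, Ustimenko and Woldar \cite{LUW95} on the number of edges in a graph of given girth.

We obtain Theorem \ref{thm:general} from a result about eigenvalues. The Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS88}, Margulis \cite{Mar88} and Morgenstern \cite{Mor94a} come in two kinds. With $n$ vertices and degree $q+1$, the bipartite ones have girth at least about $\frac43\log_q n$, which beats the value $\log_q n$ given by random graphs. Only the non-bipartite ones have small surplus, and for these the girth bound proved in those papers is about $\frac23\log_q n$. Our main result is that, when the degree is a power of $n$, the constant $4/3$ can be attained with all non-trivial eigenvalues small.

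\begin{theorem}\label{thm:main}
Let $r\geq 7$ and let $h=\lceil (3r-5)/4\rceil$. There is a positive integer $N=N(r)$ such that for every prime $q\equiv -1 \pmod N$ there is a $q$-regular graph with at most $2q^{h}$ vertices and girth at least $r$, all of whose eigenvalues but the largest have absolute value at most $2\sqrt q$.
\end{theorem}

Our graphs are finite pieces of infinite arithmetic quotients of a tree. The idea of cutting an expander out of such a quotient is due to Morgenstern \cite{Mor94b,Mor95}, and we treat even cycles by the trace argument of \cite{LPS88,Mar88}. We destroy bipartiteness with an involution that swaps the two sides, as is done for polarity graphs \cite{LUW99}. The new point is to place the involution at one point of the affine line and the whole congruence condition at a single other point. The trace of an odd cycle is then forced to agree with a square root to high order, and the binomial series shows that such a cycle is long.

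\section{The proof of Theorem \ref{thm:main}}

Throughout this section $q$ is an odd prime power. Let $R=\F_q[t]$, $K=\F_q((1/t))$ and $\OO=\F_q[[1/t]]$. The degree function extends from $R$ to $K$, with $\deg 0=-\infty$. Let $\T$ be the graph whose vertices are the $\OO$-lattices in $K^2$ up to scaling, where two vertices are adjacent if they have representatives $L\subset L'$ with $|L'/L|=q$. We need the following standard facts (see Serre \cite[Chapter II.1]{Ser80}).

\begin{lemma}\label{lem:tree}
The graph $\T$ is a $(q+1)$-regular tree on which $\PGL_2(K)$ acts. An element $\gamma$ preserves the two colour classes of $\T$ if $\deg\det\gamma$ is even and swaps them otherwise. Let
$$\ell(\gamma)=\max\{0,\ 2\deg\tr\gamma-\deg\det\gamma\}.$$
If $\ell(\gamma)=0$, then $\gamma$ fixes a vertex or reverses an edge. If $\ell(\gamma)>0$, then it does neither, and it preserves a unique two-way infinite path, which it translates by $\ell(\gamma)$.
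\end{lemma}

For a non-constant $g\in R$, let $\Gamma(g)$ be the image in $\PGL_2(K)$ of $\{\gamma\in\GL_2(R):\gamma\equiv I \bmod g\}$. Let $L^2(g)$ be the space of real $\Gamma(g)$-invariant functions on $V(\T)$ that have finite norm with respect to
$$\langle f,f'\rangle=\sum_{v\in \Gamma(g)\backslash V(\T)}\frac{f(v)f'(v)}{|\mathrm{Stab}_{\Gamma(g)}(v)|}.$$
This space contains the constant functions, and also the function $\chi$ that equals $1$ on one colour class of $\T$ and $-1$ on the other. The adjacency operator $A_\T$ of the tree acts on it. The only deep result that we use is the following form of Drinfeld's theorem \cite{Dri88}, the Ramanujan--Petersson conjecture for $\GL_2$ over function fields. In the language of Morgenstern \cite{Mor94b}, it says that $\Gamma(g)\backslash\T$ is a Ramanujan diagram.

\begin{theorem}[\cite{Dri88,Mor94b}]\label{thm:drinfeld}
If $f\in L^2(g)$ is orthogonal to the constant functions and to $\chi$, then $|\langle A_\T f,f\rangle|\leq 2\sqrt q\,\langle f,f\rangle$.
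\end{theorem}

We now describe the construction. Let $M_0$ be the group of matrices in $\GL_2(R)$ whose lower left entry is divisible by $t$, and let
$$w=\begin{pmatrix}0&-1\\ t&0\end{pmatrix},\qquad M_1=M_0w.$$
We have $w^2=-tI$ and $w\mat{a}{b}{tc}{d}w^{-1}=\mat{d}{-c}{-tb}{a}$. Hence the image $\Lambda$ of $M_0\cup M_1$ in $\PGL_2(K)$ is a group. Call an element of $\Lambda$ \emph{even} if it comes from $M_0$ and \emph{odd} if it comes from $M_1$. Matrices in $M_0$ have determinant in $\F_q^\times$. Matrices in $M_1$ have determinant in $t\F_q^\times$ and trace divisible by $t$. In particular, the odd elements are those that swap the colour classes of $\T$.

Let $v_0$ be the vertex represented by $\OO^2$, and let $F$ be the forest induced by $\T$ on the orbit $\Lambda v_0$. Let $B\leq \Lambda$ be the group of upper triangular elements of $\PGL_2(\F_q)$, so that $|B|=q(q-1)$.

\begin{lemma}\label{lem:forest}
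The stabiliser of $v_0$ in $\Lambda$ is $B$, and $F$ is $q$-regular.
\end{lemma}

\begin{proof}
An element that fixes $v_0$ is even. A matrix in $M_0$ has constant determinant, so it fixes $v_0$ if and only if it lies in $\GL_2(\OO)$. Since $R\cap\OO=\F_q$, this gives the first claim.

The neighbours of $v_0$ are represented by the lattices $\OO^2+t\OO z$, where $z$ runs over the vectors $(1,0)^\intercal$ and $(x,1)^\intercal$ with $x\in\F_q$. The neighbour given by $(x,1)^\intercal$ is $\mat{1}{x}{0}{1}wv_0$, so it lies in $F$. The remaining neighbour $t\OO\oplus\OO$ is fixed by $B$ and also by $\mat{1}{t}{0}{1}$. Its stabiliser thus has more than $|B|$ elements, so it does not lie in $F$. As $\Lambda$ is transitive on $V(F)$, the second claim follows.
\end{proof}

Fix an integer $s\geq 3$, and define $\alpha,\beta,\delta$ and $k$ by the following table.
$$\begin{array}{c|ccc|c}
s&\alpha&\beta&\delta&k\\ \hline
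3j&j&j&j&2j\\
3j+1&j&j+1&j&2j\\
3j+2&j&j+1&j+1&2j+1
\end{array}$$
In each case $\alpha+\beta+\delta=s$ and $k=\min\{2\delta,\alpha+\beta\}$. Put $u=t-1$. Since $t$ is invertible modulo $u^\beta$, reducing the matrices in $M_0\cup M_1$ gives a homomorphism $\Lambda\to\PGL_2(R/u^\beta R)$.

\begin{definition}
Let $H$ be the subgroup of $\PGL_2(R/u^\beta R)$ formed by the elements $\mat{a}{b}{0}{1}$ with $a\equiv 1 \bmod u^\delta$ and $b\equiv 0\bmod u^\alpha$. Let $\Gamma$ be the preimage of $H$ in $\Lambda$, and let $G_{q,s}$ be the quotient $\Gamma\backslash F$.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:trace}
Let $\gamma\in\Gamma$. If $\gamma$ is even, then $\ell(\gamma)=0$ or $\ell(\gamma)\geq 2k$. If $\gamma$ is odd, then $\ell(\gamma)>0$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item If the characteristic of $\F_q$ is greater than $2k$, then $\ell(\gamma)\geq 2k-1$.
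\item If in addition $s\equiv 1\pmod 3$ and $-2\binom{2k}{k}$ is not a square in $\F_q$, then $\ell(\gamma)\geq 2k+1$.
\item If $q$ is a power of $3$ and $s=5$, then $\ell(\gamma)=3$ or $\ell(\gamma)\geq 7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\gamma$ by a matrix $\mat{a}{b}{c}{d}\in M_0\cup M_1$. By the definition of $\Gamma$, we have $u^\alpha\mid b$, $u^\beta\mid c$ and $u^\delta\mid a-d$. After multiplying by an element of $\F_q^\times$, we may assume that $\gamma\equiv I\bmod u$. Then $\tr\gamma\equiv 2\bmod u$, and $\det\gamma$ equals $1$ if $\gamma$ is even and $t$ if $\gamma$ is odd. Moreover, the polynomial
\begin{equation}\label{eqn:disc}
\Delta=(\tr\gamma)^2-4\det\gamma=(a-d)^2+4bc
\end{equation}
is divisible by $u^k$.

Suppose that $\gamma$ is even. Then $\Delta=(\tr\gamma-2)(\tr\gamma+2)$ and the second factor is coprime to $u$, so $u^k$ divides $\tr\gamma-2$. Hence either $\tr\gamma=2$ and $\ell(\gamma)=0$, or $\deg\tr\gamma\geq k$ and $\ell(\gamma)\geq 2k$.

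Now suppose that $\gamma$ is odd. Then $\tr\gamma=2ty$ for some $y\in R$ with $y\equiv 1\bmod u$, and so
$$\ell(\gamma)=2\deg y+1>0.$$
Consider the power series
$$\varphi=(1+u)^{-1/2}=\sum_{i\geq 0}\binom{2i}{i}\left(-\frac u4\right)^i\in\F_q[[u]],$$
which satisfies $t\varphi^2=1$. In $\F_q[[u]]$ we have
\begin{equation}\label{eqn:factor}
\Delta=4t^2y^2-4t=4t^2(y+\varphi)(y-\varphi).
\end{equation}
The series $4t^2(y+\varphi)$ has constant term $8\neq 0$, so $y\equiv\varphi\bmod u^k$. Note also that the degree of $y$ is the same in the variables $t$ and $u$.

In case (a), the coefficient of $u^{k-1}$ in $\varphi$ is non-zero. Hence $\deg y\geq k-1$, as required.

In case (b), suppose for a contradiction that $\deg y=k-1$. Here $k=2\delta$ is even, so by \eqref{eqn:factor} the coefficient of $u^k$ in $\Delta$ is $-8\cdot4^{-k}\binom{2k}{k}$, which is not a square. On the other hand, $bc$ is divisible by $u^{\alpha+\beta}=u^{k+1}$. By \eqref{eqn:disc}, the coefficient of $u^k$ in $\Delta$ is therefore the square of the coefficient of $u^\delta$ in $a-d$. This contradiction shows that $\deg y\geq k$.

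In case (c), we have $k=3$ and $\varphi\equiv 1-\frac12u+\frac38u^2=1+u \bmod u^3$. Hence either $y=1+u$ or $\deg y\geq 3$.
\end{proof}

We next translate this into information about the graph.

\begin{lemma}\label{lem:quotient}
$G_{q,s}$ is a $q$-regular multigraph with at most $2q^{s-2}$ vertices. If it has a cycle of length $i\geq 1$, where loops and double edges count as cycles, then $\ell(\gamma)=i$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The kernel of the reduction map $\Lambda\to\PGL_2(R/uR)$ is a normal subgroup of $\Lambda$ that contains $\Gamma$ and meets $B$ trivially. By Lemma \ref{lem:forest}, the group $\Gamma$ therefore acts freely on $V(F)$. No element of $\Gamma$ reverses an edge, since the even elements preserve the colour classes and the odd ones have $\ell(\gamma)>0$. Hence $F\to G_{q,s}$ is a covering map, and $G_{q,s}$ is $q$-regular.

We have $|\PGL_2(R/u^\beta R)|\leq q^{3\beta}$ and $|H|=q^{2\beta-\alpha-\delta}$, so $[\Lambda:\Gamma]\leq q^s$. As the action is free, the number of vertices is
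$$|\Gamma\backslash\Lambda/B|=\frac{[\Lambda:\Gamma]}{|B|}\leq\frac{q^s}{q(q-1)}\leq 2q^{s-2}.$$

Finally, given a cycle of length $i$, consider the two-way infinite walk that goes around it. This walk lifts to a two-way infinite path in $F$, which is translated by $i$ by some $\gamma\in\Gamma$. Such an element cannot fix a vertex or reverse an edge of $\T$, so $\ell(\gamma)=i$ by Lemma \ref{lem:tree}.
\end{proof}

It remains to bound the eigenvalues. The function $\chi$ has eigenvalue $-(q+1)$, and we use the odd elements to get rid of it.

\begin{lemma}\label{lem:eigenvalues}
All eigenvalues of $G_{q,s}$ but the largest have absolute value at most $2\sqrt q$.
\end{lemma}

\begin{proof}
Let $g=tu^\beta$. We first check that $\Gamma$ contains an odd element. With $\varphi$ as above, $\varphi w$ has determinant $1$. The reduction map $\SL_2(R)\to\SL_2(R/gR)$ is surjective, because its target is generated by elementary matrices. So there is some $\gamma_0\in\SL_2(R)$ with $\gamma_0\equiv I\bmod t$ and $\gamma_0\equiv(\varphi w)^{-1}\bmod u^\beta$. Then $\gamma_0w$ lies in $M_1$ and is scalar modulo $u^\beta$, so it gives an odd element of $\Gamma$.

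The group $\Gamma(g)$ consists of even elements and is a subgroup of $\Gamma$ of some finite index $J$. By the previous paragraph, exactly half of its cosets in $\Gamma$ consist of odd elements. Since $\Gamma$ acts freely on $V(F)$, each vertex of $G_{q,s}$ corresponds to exactly $J$ orbits of $\Gamma(g)$. These have trivial stabilisers, and half of them lie in each colour class of $\T$.

Let $A$ be the adjacency matrix of $G_{q,s}$, and let $x$ be a real vector, indexed by the vertices, whose coordinates sum to zero. Lift $x$ to a $\Gamma$-invariant function on $V(F)$, and extend it by zero to a function $f$ on $V(\T)$. Then $f\in L^2(g)$, and
$$\langle f,1\rangle=0,\qquad\langle f,\chi\rangle=0,\qquad\langle f,f\rangle=Jx^\intercal x,\qquad\langle A_\T f,f\rangle=Jx^\intercal Ax.$$
The last equality holds because $F$ is an induced subgraph of $\T$. Theorem \ref{thm:drinfeld} now gives $|x^\intercal Ax|\leq 2\sqrt q\,x^\intercal x$. As $G_{q,s}$ is regular, this proves the lemma.
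\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=h+2=\lceil 3(r+1)/4\rceil$, let $k$ be as in the table, and let $N=8\cdot(2k)!$. Take a prime $q\equiv-1\pmod N$. Then $q>2k$. By quadratic reciprocity, every prime that is at most $2k$ is a square modulo $q$, while $-1$ is not. Hence $-2\binom{2k}{k}$ is not a square in $\F_q$.

By Lemmas \ref{lem:trace} and \ref{lem:quotient}, the girth of $G_{q,s}$ is at least $4j-1$, $4j$ or $4j+1$, according as $s$ equals $3j$, $3j+1$ or $3j+2$. In each case this bound equals $\lfloor 4s/3\rfloor-1\geq r$. In particular, the graph is simple. Its other properties are given by Lemmas \ref{lem:quotient} and \ref{lem:eigenvalues}.
\end{proof}

\section{Surplus versus the number of edges}

We now deduce Theorems \ref{thm:general} and \ref{thm:six}. Let $G$ be a graph with $n$ vertices, adjacency matrix $A$ and smallest eigenvalue $\lambda_n$. The cut defined by a vector $x\in\{-1,1\}^n$ has $e(G)/2-x^\intercal Ax/4$ edges. This gives the well-known bound $\su(G)\leq-\lambda_n n/4$ (see e.g.\ \cite{MP90,Alon96}). Since $G_{q,s}$ is $q$-regular, Lemma \ref{lem:eigenvalues} implies that whenever this graph is simple,
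\begin{equation}\label{eqn:surplus}
\su(G_{q,s})\leq\frac{e(G_{q,s})}{\sqrt q}.
\end{equation}
The following routine lemma allows us to pass to an arbitrary number of edges.

\begin{lemma}\label{lem:padding}
Fix $r$, $h$ and $C$, and let $Q$ be an infinite set of positive integers in which the ratios of consecutive elements are bounded. Suppose that for each $q\in Q$ there is a graph $G_q$ of girth at least $r$ with $1\leq e(G_q)\leq Cq^{h+1}$ and $\su(G_q)\leq Ce(G_q)/\sqrt q$. Then $\su_r(m)=O(m^\theta)$, where $\theta=1-\frac{1}{2h+2}$.
\end{lemma}

\begin{proof}
For large $m$, take the largest $q\in Q$ with $Cq^{h+1}\leq m/2$. Then $q=\Omega(m^{1/(h+1)})$. Take $\lfloor m/e(G_q)\rfloor$ disjoint copies of $G_q$, which together have $m-m'$ edges for some $0\leq m'<m/2$. The surplus is additive over disjoint unions, so
$$\su_r(m)\leq\frac{Cm}{\sqrt q}+\su_r(m')=O(m^\theta)+\su_r(m').$$
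We repeat this until a bounded number of edges remains, and for these we use a matching. The resulting terms are dominated by a geometric series with sum $O(m^\theta)$.
\end{proof}

By the prime number theorem for arithmetic progressions, consecutive primes $q\equiv-1\pmod N$ have bounded ratios. Theorem \ref{thm:general} therefore follows by applying \eqref{eqn:surplus} and Lemma \ref{lem:padding} to the graphs constructed for Theorem \ref{thm:main}. Its last assertion holds because $2h+2\leq(3r+2)/2$.

For girth six we allow triangles at first and remove them afterwards.

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $q$ be a large power of $3$ and let $G=G_{q,5}$. By Lemmas \ref{lem:trace} and \ref{lem:quotient}, this is a simple $q$-regular graph on $n\leq 2q^3$ vertices with no cycle of length $4$ or $5$. Write $m_0=nq/2$ for its number of edges. Since there is no $4$-cycle, the triangles of $G$ are edge-disjoint.

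Form a random subgraph $G'$ as follows, making all choices independently. From each triangle keep exactly one edge, chosen uniformly. Keep each edge that lies in no triangle with probability $1/3$. Then $G'$ has girth at least $6$, and every edge of $G$ is kept with probability $1/3$. By Chebyshev's inequality, $e(G')\geq m_0/4$ with probability $1-o(1)$ as $q\to\infty$.

Fix $x\in\{-1,1\}^{V(G)}$. The size of the corresponding cut of $G'$ exceeds $e(G')/2$ by
$$X=-\frac12\sum_{vv'\in E(G')}x_vx_{v'}.$$
This is a sum of at most $m_0$ independent random variables with values in $[-1/2,1/2]$, one for each triangle and one for each other edge. Moreover, $\mathbb{E}X\leq\su(G)/3$. By Hoeffding's inequality, the probability that $X>\mathbb{E}X+\sqrt{m_0n}$ is at most $\exp(-2n)$. Taking a union bound over the $2^n$ choices of $x$ and using \eqref{eqn:surplus}, we find a subgraph $G'$ with $e(G')\geq m_0/4$ and
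$$\su(G')\leq\frac{m_0}{3\sqrt q}+m_0\sqrt{\frac2q}\leq\frac{2m_0}{\sqrt q}\leq\frac{8e(G')}{\sqrt q}.$$
As $e(G')\leq q^4$, the result follows from Lemma \ref{lem:padding} with $h=3$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Together with \eqref{eqn:lower}, our results show that if Erd\H os's exponent $c_r$ exists, then for every $r\geq 6$,
$$1-\frac1{r+1}\leq c_r\leq 1-\frac{2}{3r+2}.$$
In the first two open cases we have $6/7\leq c_6\leq 7/8$ and $7/8\leq c_7\leq 9/10$.

For large $r$, further progress on the upper bound is tied to the extremal problem for graphs of given girth. To see this, suppose that $\su_r(m)=O(m^{1-1/(2h+2)})$ for some real $h>0$, and let $G$ be a graph attaining $\su_r(m)$. Shearer \cite{She92} proved that every triangle-free graph has surplus $\Omega(\sum_v\sqrt{d(v)})$. If $G$ has degeneracy $D$, then it has an orientation with out-degrees $d^+(v)\leq D$, and so $\sum_v\sqrt{d(v)}\geq\sum_v d^+(v)/\sqrt D=m/\sqrt D$. It follows that $D=\Omega(m^{1/(h+1)})$. Thus $G$ has a subgraph with minimum degree $D$, girth at least $r$ and at most $2m/D=O(D^h)$ vertices. The densest general construction of such graphs that we know of, due to Lazebnik, Ustimenko and Woldar \cite{LUW95}, has $h=3r/4-O(1)$. Theorem \ref{thm:general} shows that asking for small surplus as well costs only an additive constant in this exponent.

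This obstacle is not present for $r=6$, $7$ and $8$, where generalised polygons provide bipartite graphs that are dense enough. By Lemma \ref{lem:padding}, the conjecture of Alon, Bollob\'as, Krivelevich and Sudakov for $r=6$ would follow from $q$-regular graphs of girth six with smallest eigenvalue $-O(\sqrt q)$ and $O(q^{5/2})$ vertices, for a sequence of $q$ with bounded ratios. Our construction uses $O(q^3)$ vertices, and it would be very interesting to decide whether the remaining factor $\sqrt q$ can be saved.

Finally, Theorem \ref{thm:main} also gives information about the Lov\'asz theta function. Since $\vartheta(\bar G)\geq 1-\lambda_1/\lambda_n$ \cite{Lov79}, our $n$-vertex graphs of girth at least $r$ satisfy $\vartheta(\bar G)=\Omega(n^{1/(2h)})=\Omega(n^{2/(3r-2)})$. In the other direction, Balla, Letzter and Sudakov \cite{BLS20} showed that $\vartheta(\bar G)=O_r(n^{1/(r-1)})$ whenever $G$ has no cycle of length $r-1$.

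\begin{thebibliography}{99}

\bibitem{Alon96} N. Alon. Bipartite subgraphs. \emph{Combinatorica}, 16:301--311, 1996.

\bibitem{ABKS03} N. Alon, B. Bollob\'as, M. Krivelevich and B. Sudakov. Maximum cuts and judicious partitions in graphs without short cycles. \emph{J. Combin. Theory Ser. B}, 88:329--346, 2003.

\bibitem{AK98} N. Alon and N. Kahale. Approximating the independence number via the $\vartheta$-function. \emph{Math. Program.}, 80:253--264, 1998.

\bibitem{AKS05} N. Alon, M. Krivelevich and B. Sudakov. MaxCut in $H$-free graphs. \emph{Combin. Probab. Comput.}, 14:629--647, 2005.

\bibitem{BLS20} I. Balla, S. Letzter and B. Sudakov. Orthonormal representations of $H$-free graphs. \emph{Discrete Comput. Geom.}, 64:654--670, 2020.

\bibitem{Dri88} V. G. Drinfeld. Proof of the Petersson conjecture for $\GL(2)$ over a global field of characteristic $p$. \emph{Funct. Anal. Appl.}, 22:28--43, 1988.

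\bibitem{Erd79} P. Erd\H os. Problems and results in graph theory and combinatorial analysis. In \emph{Graph Theory and Related Topics}, pages 153--163. Academic Press, 1979.

\bibitem{GJS23} S. Glock, O. Janzer and B. Sudakov. New results for MaxCut in $H$-free graphs. \emph{J. Lond. Math. Soc.}, 108:441--481, 2023.

\bibitem{LUW95} F. Lazebnik, V. A. Ustimenko and A. J. Woldar. A new series of dense graphs of high girth. \emph{Bull. Amer. Math. Soc.}, 32:73--79, 1995.

\bibitem{LUW99} F. Lazebnik, V. A. Ustimenko and A. J. Woldar. Polarities and $2k$-cycle-free graphs. \emph{Discrete Math.}, 197/198:503--513, 1999.

\bibitem{Lov79} L. Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25:1--7, 1979.

\bibitem{LPS88} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8:261--277, 1988.

\bibitem{Mar88} G. A. Margulis. Explicit group-theoretic constructions of combinatorial schemes and their applications in the construction of expanders and concentrators. \emph{Probl. Inf. Transm.}, 24:39--46, 1988.

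\bibitem{MP90} B. Mohar and S. Poljak. Eigenvalues and the max-cut problem. \emph{Czechoslovak Math. J.}, 40:343--352, 1990.

\bibitem{Mor94a} M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. \emph{J. Combin. Theory Ser. B}, 62:44--62, 1994.

\bibitem{Mor94b} M. Morgenstern. Ramanujan diagrams. \emph{SIAM J. Discrete Math.}, 7:560--570, 1994.

\bibitem{Mor95} M. Morgenstern. Natural bounded concentrators. \emph{Combinatorica}, 15:111--122, 1995.

\bibitem{Ser80} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{She92} J. B. Shearer. A note on bipartite subgraphs of triangle-free graphs. \emph{Random Structures Algorithms}, 3:223--226, 1992.

\end{thebibliography}

\end{document}
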